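\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Local equivalence of Euler products and Gaussian fields]{Local equivalence of \\ random Euler products and Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the logarithm of the modulus of the Steinhaus random Euler product on the line $\sigma=1/2$. We prove that, on every bounded interval, the law of $X$ is equivalent to that of a Gaussian log-correlated field, with a bounded density. Hence the associated non-Gaussian chaos has exactly the same local almost sure properties as Gaussian multiplicative chaos. We also show that a multiple of $\sum \pm \sin(t\log n)/(\sqrt n\log n)$ has the same null sets as Brownian motion on every interval $[0,L]$.
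\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary behavior of the random Euler product
\[ \zeta_\chi(s)=\prod_p\bigl(1-\chi(p)p^{-s}\bigr)^{-1},\qquad s=\sigma+it, \]
where the $\chi(p)$ are independent and uniformly distributed on the unit circle. This product describes the limiting distribution of the vertical shifts of the Riemann zeta-function \cite{sw20}, and its behavior near $\sigma=1/2$ governs the size of sums of random multiplicative functions \cite{harper}. We consider the random distribution
\begin{equation}\label{field}
X(t)=\sum_p Y_p(t),\qquad Y_p(t)=\re\sum_{k=1}^\infty a_k\chi(p)^k p^{-k(1/2+it)},
\end{equation}
where $|a_1|=1$ and $|a_k|\le1$. The choices $a_k=1/k$ and $a_k=-i/k$ give the real and imaginary parts of $\log\zeta_\chi(1/2+it)$. Keeping only the term $k=1$ gives the model of \cite{abh}.

E.~Saksman and K.~Seip \cite[Problem 6.2]{ss} posed the open-ended problem of finding the properties of the non-Gaussian chaos $\exp(\beta X)$. The main tool so far has been the coupling of Saksman and C.~Webb \cite{sw16}, \cite{sw20}:
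\begin{equation}\label{coupling}
X=G+\mathcal{E},
\end{equation}
with $G$ Gaussian and $\mathcal{E}$ a smooth random function. For twisted products, see \cite{hkk}, which also proceeds by coupling, and \cite{gw}. It follows from \eqref{coupling} that a sample of the chaos is absolutely continuous with respect to a sample of Gaussian chaos; see \cite{kk} for results of this kind about random Fourier series. However, $\mathcal{E}$ depends on $G$, and so \eqref{coupling} does not compare the \emph{laws} of $X$ and $G$. For instance, subtracting from $G$ one of its local averages is a smooth perturbation which makes its law singular with respect to the original one.

The covariance gives a second connection with Gaussian fields. Since $\zeta$ has a simple pole at $1$ and no zeros on $\sigma=1$, we have
\begin{equation}\label{kernel}
\re\sum_p p^{-s}=\log\frac1{|s-1|}+v(s),\qquad \sigma>1,
\end{equation}
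with $v$ smooth up to the line $\sigma=1$.

These two facts leave open whether any local almost sure property at all distinguishes $X$ from a Gaussian field. We will prove that none does. We will also show that the probability of every local event is at most a constant times its probability for one fixed Gaussian field. Thus every question about the local almost sure behavior of $\exp(\beta X)$ has the same answer as for Gaussian chaos, and Gaussian upper bounds carry over with no assumption of convexity or continuity.

Section~2 contains the main theorem and its proof. In Section~3, we pass to the chaos measures and treat Dirichlet series with independent signs. In Section~4, we note some limits to what can be true; in particular, the theorem fails on a half-line.

\section{Local equivalence for the Euler product}

Fix a bounded open interval $I$. Let $\D$ be the space of real smooth functions with compact support in $I$, and put $\hat\phi(u)=\int\phi(t)e^{-iut}\,dt$. We use the two norms
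\[ \norm{\phi}^2=\int_0^\infty\frac{|\hat\phi(u)|^2}{1+u}\,du,\qquad
\norm{\phi}_*^2=\int_0^\infty\frac{|\hat\phi(u)|^2}{(1+u^2)^2}\,du. \]
The completion $H$ of $\D$ in the first norm consists of real distributions supported in $\overline I$. The positive constants $c$ and $C$ depend only on $I$, unless we say otherwise.

Laws are measures on $\D'$, with the $\sigma$-algebra generated by the maps $F\mapsto F(\phi)$. Two laws are \emph{equivalent} if they have the same null sets, and we set $d(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$. If $\Gamma$ is a continuous nonnegative quadratic form on $\D$, then $\gamma[\Gamma]$ is the centered Gaussian law under which $F(\phi)$ has variance $\Gamma(\phi)$. We call $\Gamma$ \emph{admissible} if
\begin{equation}\label{adm}
\Gamma(\phi)=\iint\Bigl(\frac12\log\frac1{|t-t'|}+w(t,t')\Bigr)\phi(t)\phi(t')\,dt\,dt'
\end{equation}
with $w$ in $C^2(\R^2)$, and if $\Gamma(\phi)/\norm{\phi}^2$ is bounded away from zero. Any form \eqref{adm} is bounded on $H$, because a smooth truncation of $\log|t|$ has Fourier transform $O(1/(1+|u|))$. Two such forms differ by a Hilbert--Schmidt form on $H$, because a truncation of $w$ lies in $H^1(\R^2)\subset H^{1/2}(\R)\otimes H^{1/2}(\R)$.

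The series \eqref{field} converges almost surely in $H^{-1}(I)$. Let $\mu$ be its law, and let $\mu_N$ be the law of $\sum_{p>N}Y_p$. We set
\[ q_p(\phi)=\frac{|\hat\phi(\log p)|^2}{2p},\qquad T_N=\sum_{p>N}q_p,\qquad
\Gamma_0=T_1+\norm{\cdot}_*^2. \]
Letting $\sigma\to1$ in \eqref{kernel}, we see that each $T_N$ has the shape \eqref{adm}. So does $\Gamma_0$, since $\norm{\cdot}_*^2$ has the kernel $\frac\pi4(1+|t-t'|)e^{-|t-t'|}$. Note that $\gamma[\Gamma_0]$ is the restriction to $I$ of a stationary field.

\begin{theorem}\label{main}
Let $I$ be any bounded open interval.
\begin{itemize}
\item[(a)] If $\Gamma$ is admissible, then $\mu$ is equivalent to $\gamma[\Gamma]$, and $d\mu/d\gamma[\Gamma]$ is in $L^r(\gamma[\Gamma])$ for every $r<\infty$.
\item[(b)] The form $\Gamma_0$ is admissible, and $\mu\le C\gamma[\Gamma_0]$.
\item[(c)] We have $d(\mu_N,\gamma[T_N])\le CN^{-1/4}$ for $N\ge1$.
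\end{itemize}
\end{theorem}

When $|I|<2\pi$, part (a) applies to $\Gamma(\phi)=\sum_{k\ge1}|\hat\phi(k)|^2/(2k)$, which describes the limit of the log-modulus of the characteristic polynomial of a random unitary matrix \cite{hko}. Indeed, this form has the shape \eqref{adm}, is a compact perturbation of $\Gamma_0$, and vanishes at no nonzero element of $H$.

We will replace the primes by Gaussian variables one dyadic block at a time. This requires control of $\phi$ by the large primes alone. We write $U=\log N$ and $\eta=1/24$, and we take $N$ large. Define
\[ S_N(\phi)=\int_{U}^\infty\bigl(|\hat\phi(u)|^2+|\hat\phi'(u)|^2\bigr)u^{-10}\,du, \]
so that, by the Sobolev inequality on $[u,u+1]$,
\begin{equation}\label{sob}
|\hat\phi(u)|^2\le Cu^{10}S_N(\phi),\qquad u\ge U.
\end{equation}
Part (i) of the next lemma is a quantitative relative of the local estimates in \cite{olsen} and \cite{osak}.

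\begin{lemma}\label{det}
There is a constant $B\ge1$ such that the following holds for all large $N$ and all $\phi$ in $H$.
\begin{itemize}
\item[(i)] $\norm{\phi}^2\le N^BT_N(\phi)$.
\item[(ii)] $|\hat\phi(u)|^2+|\hat\phi'(u)|^2\le Cu^7T_N(\phi)$ for $u\ge U$.
\item[(iii)] If $\norm{\phi}_*\le N^B$, $S_{2N}(\phi)\le N^\eta$, and $S_N(\phi)>N^{3\eta}$, then the primes $N<p\le2N$ with $|\hat\phi(\log p)|\le N^\eta$ satisfy $\sum q_p(\phi)\ge N^\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
By F.~Nazarov's uncertainty principle \cite{nazarov}, a function $f$ in $L^2$ supported in a fixed bounded interval satisfies $\int|\hat f|^2\le Ce^{CU}\int_{|u|>U}|\hat f|^2$. We apply this with $\hat f(u)=\hat\phi(u)\sin(u/U)/(u/U)$. Since $|\hat\phi|$ is even, we get a constant $B\ge1$ such that
\begin{equation}\label{naz}
\norm{\phi}^2\le N^{B-1}\int_U^\infty|\hat\phi(u)|^2\,\frac{du}u.
\end{equation}

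Testing $\phi$ against a smooth truncation of $(-it)^ke^{-iut}$, we find that for $u\ge0$ and $k\ge0$,
\begin{equation}\label{point}
|\hat\phi(u)|\le C(1+u)\norm{\phi},\qquad
|\hat\phi^{(k)}(u)|\le C^{k+1}(1+u)^2\norm{\phi}_*.
\end{equation}
Let $u$ be large, $J=[u,u+1]$, and $m(u)=\max_J|\hat\phi|$. Let $P$ be the Taylor polynomial of $\hat\phi$ at $u$ of degree $n=\lfloor u\rfloor$. By \eqref{point}, both $\hat\phi-P$ and its derivative are at most $C^n\norm{\phi}_*/n!$ on $J$. Markov's inequality $\max_J|P'|\le2n^2\max_J|P|$ therefore gives
\begin{equation}\label{markov}
\max_J|\hat\phi'|\le2u^2m(u)+e^{-Bu}\norm{\phi}_*.
\end{equation}
We use the prime number theorem in the form
\begin{equation}\label{pnt}
\sum_{\log p\le u}\frac1p=\log u+\text{const}+O(u^{-10}).
\end{equation}
If $m(u)>e^{-Bu}\norm{\phi}_*$, then \eqref{markov} shows that $|\hat\phi|\ge m(u)/2$ on a subinterval of $J$ of length $1/(6u^2)$. Hence
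\begin{equation}\label{alt}
m(u)\le e^{-Bu}\norm{\phi}_*\qquad\text{or}\qquad
\sum_{\substack{u<\log p<u+1\\ |\hat\phi(\log p)|\ge m(u)/2}}\frac1p\ge cu^{-3}.
\end{equation}
With $\Sigma(u)=\sum_{u<\log p\le u+1}q_p(\phi)$, we get in either case
\begin{equation}\label{max}
m(u)^2\le Cu^3\Sigma(u)+e^{-2Bu}\norm{\phi}_*^2.
\end{equation}

By partial summation and \eqref{pnt}, $2\Sigma(u)$ differs from $\int_J|\hat\phi(y)|^2\,dy/y$ by at most $Cu^{-10}m(u)\bigl(m(u)+\max_J|\hat\phi'|\bigr)$. In view of \eqref{markov} and \eqref{max}, this integral is at most $3\Sigma(u)+Ce^{-2Bu}\norm{\phi}_*^2$. Summing over $u=U,U+1,\dots$, we obtain
\[ \int_U^\infty|\hat\phi(u)|^2\,\frac{du}u\le3T_N(\phi)+CN^{-2B}\norm{\phi}^2. \]
Together with \eqref{naz}, this gives (i). Part (ii) follows from (i), \eqref{max}, and \eqref{markov}.

Under the assumptions of (iii), we have $|\hat\phi|<N^\eta/2$ on $[\log2N,\log2N+1]$ by \eqref{sob}, and also $e^{-BU}\norm{\phi}_*\le1$. If we had $|\hat\phi|\le N^\eta$ on $[U,\log2N]$, then \eqref{markov} would give $S_N(\phi)\le N^\eta+CN^{2\eta}$, which is excluded. So there is a largest $u$ in $[U,\log2N]$ with $|\hat\phi(u)|=N^\eta$. For this $u$ we have $m(u)=N^\eta$, and the second alternative in \eqref{alt} holds. The primes counted there lie in $(N,2N]$ and satisfy $|\hat\phi(\log p)|\le N^\eta$. They contribute at least $cN^{2\eta}U^{-3}\ge N^\eta$ to $\sum q_p(\phi)$.
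\end{proof}

For nonnegative forms $S$ and $T$, with $T$ positive definite, let $\tr(S/T)$ be the supremum of $\sum S(e_j)$ over finite $T$-orthonormal systems $(e_j)$. If $\ell$ is real-linear and complex-valued and $|\ell|^2\le KT$, then $\tr(|\ell|^2/T)\le2K$ by Bessel's inequality. Thus Lemma~\ref{det} and \eqref{point} yield
\begin{equation}\label{traces}
\begin{gathered}
\tr(S_N/T_N)\le C,\qquad \tr(\norm{\cdot}_*^2/T_N)\le CN^B,\\
\tr\bigl((T_N-T_{2N})/T_N\bigr)\le CU^7.
\end{gathered}
\end{equation}

By the monotone class theorem, an inequality $\nu\le K\nu'$ or $d(\nu,\nu')\le K$ holds as soon as it holds after restriction to every finite-dimensional subspace $V$ of $\D$. The restricted laws are measures on the dual space $V^*$, and there both kinds of inequality are preserved under weak limits. We will work on such spaces, with constants independent of $V$.

We need to allow a small bias in the variables $\chi(p)$. A \emph{tilt} is a finitely supported complex sequence $b=(b_p)_{p>16}$ with $|b_p|\le p^{-1/4}$. Under the tilt $b$, the $\chi(p)$ are independent and have densities $1+2\re(\overline{b_p}\,\chi(p))$ on the circle. Then $\E\chi(p)=b_p$, and $\E\chi(p)^k=0$ for $k\ge2$. Let $\lambda_N^b$ be the law of $\sum_{N<p\le2N}(Y_p-\E Y_p)$ under the tilt $b$.

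\begin{lemma}\label{block}
For all large $N$ and every tilt $b$,
\begin{align}
d\bigl(\lambda_N^b*\gamma[T_{2N}],\gamma[T_N]\bigr)&\le CN^{-1/4},\label{tv}\\
\lambda_N^0*\gamma[T_{2N}]&\le(1+CN^{-\eta})\,\gamma[T_N+N^{-\eta}S_N].\label{dom}
\end{align}
\end{lemma}

The proof uses Cram\'er's classical device of inverting the Laplace transform through a saddle point. For its use in bounding ratios of densities in fixed dimension, see \cite{bg}.

\begin{proof}
Fix $V$ and put $Q=T_N-T_{2N}$. Let $\omega_N$ be the probability measure on $V$ with density proportional to $e^{-T_N/2}$. If $\tr(S/T_N)\le K$, then diagonalization and convexity give $\int e^{S/(4K)}d\omega_N\le\sqrt2$, whence
\begin{equation}\label{tail}
\omega_N(S>a)\le2e^{-a/(4K)}.
\end{equation}
We have $e^{Q/2}\omega_N=\Delta\,\omega_{2N}$, where $\Delta=\prod(1-\alpha_j)^{-1/2}$ and the $\alpha_j$ are the eigenvalues of $Q$ relative to $T_N$. By \eqref{point} and Lemma~\ref{det}(i), $Q\le CU^2N^BT_{2N}$, so that $1-\alpha_j\ge N^{-B-1}$. Hence $-\log(1-\alpha_j)\le CU\alpha_j$, and \eqref{traces} gives
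\begin{equation}\label{Delta}
\Delta\le\exp(CU^8).
\end{equation}

For $x,\theta$ in $V$, write $z=x+i\theta$, and extend functionals and forms to such $z$ by complex linearity and bilinearity. Set
\[ M_p(z)=\E\exp\bigl(Y_p(z)-\E Y_p(z)\bigr),\qquad M=\prod_{N<p\le2N}M_p. \]
Let $f$ and $g$ be the densities on $V^*$ of $\lambda_N^b*\gamma[T_{2N}]$ and $\gamma[T_N]$. Fourier inversion, applied to $e^{y(x)}f(y)$, gives
\[ f(y)=(2\pi)^{-\dim V}\int_VM(z)e^{T_{2N}(z)/2-y(z)}\,d\theta. \]
The same formula holds for $g$, with $e^{Q(z)/2}$ in place of $M(z)$. From now on we choose $x$ so that $y=T_N(x,\cdot)$. Then $T_N(z)/2-y(z)=-T_N(x)/2-T_N(\theta)/2$, and so
\begin{equation}\label{ratio}
\frac{f(y)}{g(y)}=\int_VM(z)e^{-Q(z)/2}\,d\omega_N(\theta).
\end{equation}
The contribution to this integral of any set $\Omega\subset V$ has modulus at most
\begin{equation}\label{piece}
\Delta e^{-Q(x)/2}\int_\Omega|M(z)|\,d\omega_{2N}(\theta).
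\end{equation}

Say that $\phi$ is \emph{tame} at a prime $p$ in $(N,2N]$ if $|\hat\phi(k\log p)|\le k^5N^{2\eta}$ for all $k\ge1$. Write $Y_p=Y_p'+Y_p''$, where $Y_p'$ is the term $k=1$. Under every tilt, $\E Y_p'(z)^2=q_p(z)$ and $\E Y_p''(z)=0$. If $x$ and $\theta$ are tame at $p$, then
\[ Y_p'(z)=O(N^{-1/2+2\eta}),\quad \E Y_p'(z)=O(N^{-3/4+2\eta}),\quad Y_p''(z)=O(N^{-1+2\eta}). \]
Since $-3/2+6\eta=-5/4$, Taylor's formula then gives
\begin{equation}\label{taylor}
M_p(z)=\exp\bigl(q_p(z)/2+O(N^{-5/4})\bigr).
\end{equation}

We claim that
\begin{equation}\label{bulk}
f(y)/g(y)=1+O(N^{-1/4})\qquad\text{when } S_N(x)\le N^{3\eta}.
\end{equation}
By \eqref{sob}, such an $x$ is tame at every prime of the block. We divide the integral \eqref{ratio} into three parts.

If $S_N(\theta)\le N^{3\eta}$, then $\theta$ is also tame at every prime of the block, and the integrand is $1+O(N^{-1/4})$. By \eqref{traces} and \eqref{tail}, this set has $\omega_N$-measure $1-O(\exp(-cN^{3\eta}))$.

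Among the remaining $\theta$, consider those with $S_{2N}(\theta)>N^\eta$ or $\norm{\theta}_*>N^B$. They have $\omega_{2N}$-measure $O(\exp(-cN^\eta))$, again by \eqref{traces} and \eqref{tail}. Since $|M(z)|\le M(x)\le2e^{Q(x)/2}$, they contribute $O(\Delta\exp(-cN^\eta))$ by \eqref{piece}.

Lemma~\ref{det}(iii) applies to all other $\theta$. Such a $\theta$ is tame at each prime counted there, by \eqref{sob} for $S_{2N}$ and because $p^k>2N$ for $k\ge2$. At these primes we use \eqref{taylor} and $\re q_p(z)=q_p(x)-q_p(\theta)$. At the others we use $|M_p(z)|\le M_p(x)$. The result is
\[ |M(z)|\le2\exp\bigl(Q(x)/2-N^\eta/2\bigr), \]
so this part also contributes $O(\Delta\exp(-cN^\eta))$. In view of \eqref{Delta}, we have proved \eqref{bulk}.

When $y$ has law $\gamma[T_N]$, the point $x$ has law $\omega_N$. Thus \eqref{bulk} and \eqref{tail} give $\int(g-f)_+\le CN^{-1/4}$, which is \eqref{tv}.

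Now let $b=0$ and let $x$ be arbitrary. We have $\E e^{Y_p'(x)}\le e^{q_p(x)/2}$, because $\sum_k(r/2)^{2k}/(k!)^2\le e^{r^2/4}$. H\"older's inequality and Hoeffding's lemma therefore give
\[ \log M_p(x)\le\frac{1+\delta}2q_p(x)+\frac{1+\delta^{-1}}2\sup_\chi|Y_p''(x)|^2 \]
for $\delta>0$. We take $\delta=N^{-1/2}$, apply \eqref{sob}, and use \eqref{piece} with $\Omega=V$:
\begin{equation}\label{crude}
f(y)/g(y)\le\Delta\exp\bigl(CU^{10}N^{-1/2}S_N(x)\bigr).
\end{equation}
Put $\kappa=N^{-\eta}$, and let $g_1$ be the density of $\gamma[T_N+\kappa S_N]$. Choose coordinates in which $T_N(x)=\sum x_j^2$ and $S_N(x)=\sum s_jx_j^2$. Then $y_j=x_j$ and $\sum s_j\le C$, so
\[ \frac{g(y)}{g_1(y)}=\prod_j(1+\kappa s_j)^{1/2}\exp\Bigl(-\frac{\kappa s_jx_j^2}{2(1+\kappa s_j)}\Bigr)\le\exp\bigl(C\kappa-\kappa S_N(x)/4\bigr). \]
If $S_N(x)\le N^{3\eta}$, then $f/g_1\le1+C\kappa$ by \eqref{bulk}. Otherwise, \eqref{crude} and \eqref{Delta} give $f/g_1\le\exp(CU^8-N^{2\eta}/8)\le1$. This proves \eqref{dom}.
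\end{proof}

We turn to the proof of Theorem~\ref{main}. Convolution with a probability measure preserves both \eqref{tv} and \eqref{dom}. We apply them with $N,2N,\dots,2^jN$ in place of $N$ and let $j\to\infty$. Let $\mu_N^b$ be the law of $\sum_{p>N}Y_p$ under the tilt $b$, and let
\[ h_b(\phi)=\re\sum_{p>N}a_1b_pp^{-1/2}\hat\phi(\log p) \]
be its mean. Writing $\delta_h$ for the point mass at $h$, we obtain
\begin{equation}\label{tails}
d\bigl(\mu_N^b,\delta_{h_b}*\gamma[T_N]\bigr)\le CN^{-1/4},\qquad \mu_N\le2\gamma[T_N+R_N].
\end{equation}
Here $R_N=\sum_{j\ge0}(2^jN)^{-\eta}S_{2^jN}$, and $R_N\le CN^{-\eta}\norm{\cdot}_*^2$ by \eqref{point}. The case $b=0$ gives (c), which is trivial for bounded $N$.

To restore the small primes, we note that
\begin{equation}\label{shift}
\delta_h*\gamma[T]\le e^{(K+K')/2}\gamma[T+R]
\end{equation}
whenever $R\ge0$, $\tr(R/T)\le K$, and $h^2\le K'R$. Indeed, after diagonalization on $V$, the ratio of the two densities is at most $\prod(1+r_j)^{1/2}\exp(h_j^2/(2r_j))$, and $\sum h_j^2/r_j\le K'$. (Coordinates with $r_j=0$ have $h_j=0$ and are omitted.)

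Given $\epsilon>0$, take $N$ so large that $R_N\le\frac\epsilon2\norm{\cdot}_*^2$. By \eqref{point}, every value $h$ of $\sum_{p\le N}Y_p$ satisfies $|h(\phi)|\le C_N\norm{\phi}_*$. We apply \eqref{shift} with $T=T_N+R_N$ and $R=\epsilon\norm{\cdot}_*^2-R_N$ and average over $h$. By \eqref{tails} and \eqref{traces},
\begin{equation}\label{upper}
\mu\le C_{N,\epsilon}\,\gamma\bigl[T_N+\epsilon\norm{\cdot}_*^2\bigr].
\end{equation}
The forms $T_N$, $T_N+\epsilon\norm{\cdot}_*^2$, $T_1$, and $\Gamma_0$ are admissible by Lemma~\ref{det}(i). Taking $\epsilon=1$ and using \eqref{shift} once more, with $h=0$ and $R=T_1-T_N$, we get (b).

Next let $\Gamma$ and $\Gamma'$ be admissible. The eigenvalues $1+\alpha_j$ of $\Gamma'$ relative to $\Gamma$ are bounded away from zero, and $\sum\alpha_j^2<\infty$. By the Feldman--H\'ajek theorem \cite{bogachev}, $\gamma[\Gamma']$ and $\gamma[\Gamma]$ are equivalent, and the density is the product of the one-dimensional densities. For $r>1$ with $(r-1)\sup\alpha_j<1$, its $r$th moment is at most
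\[ \prod_j(1+\alpha_j)^{(1-r)/2}\bigl(1-(r-1)\alpha_j\bigr)^{-1/2}, \]
which is finite because each factor is $1+O(\alpha_j^2)$.

Fix $\delta>0$ with $3\delta(r-1)<1$. Since $T_1-\Gamma$ is compact, there is a finite-dimensional subspace $H_0$ of $H$ such that $T_N\le T_1\le(1+\delta)\Gamma$ on its $\Gamma$-orthogonal complement. On $H_0$ we have $T_N\le\delta\Gamma$ for large $N$. The Cauchy--Schwarz inequality then gives $T_N\le(1+2\delta)\Gamma$ on $H$. Thus $\Gamma'=T_N+\epsilon\norm{\cdot}_*^2$ satisfies $\Gamma'\le(1+3\delta)\Gamma$ for small $\epsilon$ and large $N$. By \eqref{upper}, $\mu$ has a density in $L^r(\gamma[\Gamma])$.

It remains to prove that every null set for $\mu$ is null for $\gamma[T_1]$. For this we need to know that tilts can imitate every shift in the dual space $H^*$. The duality argument below resembles the one used in B.~Bagchi's proof of Voronin's universality theorem \cite{bagchi}.

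\begin{lemma}\label{dense}
For each $N>16$, the functionals $h_b$, with $b$ a tilt, are dense in $H^*$.
\end{lemma}

\begin{proof}
They form a convex set. If it is not dense, then $\sup_bh_b(\phi)<\infty$ for some nonzero $\phi$ in $H$. This means that $\sum_{p>N}p^{-3/4}|\hat\phi(\log p)|<\infty$. By \eqref{alt}, it follows that $m(u)=O(u^3e^{-u/4})$. Hence $\hat\phi$ decays exponentially, and $\phi$ is real-analytic on $\R$. This is impossible for a nonzero distribution with compact support.
\end{proof}

Suppose that $\mu(E)=0$, and let $N$ be large. By Fubini's theorem, $\mu_N(E-h_0)=0$ for some value $h_0\in H^*$ of $\sum_{p\le N}Y_p$. A tilt has finite support, so $\mu_N^b(E-h_0)=0$ as well. By \eqref{tails},
\[ \gamma[T_N](E-h)\le CN^{-1/4} \]
for all $h=h_0+h_b$. The left-hand side is continuous in $h\in H^*$, because Lemma~\ref{det}(i) gives $d(\delta_h*\gamma[T_N],\gamma[T_N])\le N^{B/2}\norm{h}_{H^*}$. By Lemma~\ref{dense}, the bound therefore holds for every $h$ in $H^*$. We average it with respect to $\gamma[T_1-T_N]$, which is carried by a finite-dimensional subspace of $H^*$, and get $\gamma[T_1](E)\le CN^{-1/4}$. Letting $N\to\infty$, we find that $\gamma[T_1](E)=0$. Theorem~\ref{main} is proved.

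\section{Local equivalence for chaos measures and Rademacher series}

We first consider the exponential of $X$. Fix a smooth even function $\rho\ge0$ with compact support and integral $1$, and let $F_\epsilon$ be the convolution of $F$ with $\epsilon^{-1}\rho(t/\epsilon)$. For $\varphi$ continuous with compact support in $I$ and $0<\beta<2$, put
\[ \mathcal{M}_{\beta,\epsilon}(F;\varphi)=\epsilon^{\beta^2/4}\int\varphi(t)e^{\beta F_\epsilon(t)}\,dt. \]
In the critical case $\beta=2$, we insert the further factor $\sqrt{\log(1/\epsilon)}$.

Let $G$ have law $\gamma[\Gamma_0]$. It is known that $\mathcal{M}_{\beta,\epsilon}(G;\varphi)$ converges in probability to $\int\varphi\,d\mathcal{M}_\beta(G)$ as $\epsilon\to0$, and in $L^1$ when $\beta<2$. The limit $\mathcal{M}_\beta(G)$ is Gaussian multiplicative chaos; almost surely, it is a locally finite measure that charges every subinterval. See \cite{berestycki} for $\beta<2$ and \cite{jsw}, \cite{powell} for $\beta=2$.

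For $\beta<2$, the chaos of $X$ is usually defined, as in \cite{sw16}, to be the limit $\nu_\beta$ of the martingale
\[ d\nu_{\beta,N}=\frac{e^{\beta X_{\le N}(t)}}{\E e^{\beta X_{\le N}(t)}}\,dt,\qquad X_{\le N}=\sum_{p\le N}Y_p. \]

\begin{theorem}\label{chaos}
Let $0<\beta\le2$. Then $\mathcal{M}_{\beta,\epsilon}(X;\varphi)$ converges in probability to $\int\varphi\,d\mathcal{M}_\beta(X)$. The random measures $\mathcal{M}_\beta(X)$ and $\mathcal{M}_\beta(G)$ on $I$ have equivalent laws, and
\[ \E\,\Phi(\mathcal{M}_\beta(X))\le C\,\E\,\Phi(\mathcal{M}_\beta(G)) \]
for every nonnegative Borel function $\Phi$. If $\beta<2$, then $\mathcal{M}_\beta(X)=K_\beta\nu_\beta$ almost surely on $I$, for a constant $K_\beta>0$.
\end{theorem}

\begin{proof}
The measure $\mathcal{M}_\beta(F)$ is a measurable function of $F$, defined for $\gamma[\Gamma_0]$-almost every $F$. So all assertions but the last follow from Theorem~\ref{main}, and so does convergence in $L^1$ when $\beta<2$.

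Let $\mathcal{F}_N$ be generated by the $\chi(p)$ with $p\le N$, and let $\varphi\ge0$ be nonzero. The field $X-X_{\le N}$ is stationary and independent of $\mathcal{F}_N$. Hence
\[ \E\bigl(\mathcal{M}_{\beta,\epsilon}(X;\varphi)\mid\mathcal{F}_N\bigr)=K_{N,\epsilon}\int\varphi(t)e^{\beta(X_{\le N})_\epsilon(t)}\,dt \]
with $K_{N,\epsilon}$ independent of $\varphi$. Letting $\epsilon\to0$, we get
\[ \E\Bigl(\int\varphi\,d\mathcal{M}_\beta(X)\Bigm|\mathcal{F}_N\Bigr)=K_\beta\int\varphi\,d\nu_{\beta,N} \]
with $K_\beta$ independent of $\varphi$. Taking expectations shows that $K_\beta$ is positive and independent of $N$. We conclude by letting $N\to\infty$.
\end{proof}

Here is a sample consequence. For small $a>0$, the form $\Gamma_0(\phi)-a\hat\phi(0)^2$ is admissible, so $G$ is the sum of an admissible field and an independent Gaussian constant. Hence $\log\int\varphi\,d\mathcal{M}_\beta(G)$ has a bounded positive density on $\R$ for every nonzero $\varphi\ge0$. By Theorem~\ref{chaos}, $\log\int\varphi\,d\mathcal{M}_\beta(X)$ has a density that is bounded and positive almost everywhere, for all $0<\beta\le2$.

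The proof in Section~2 did not use that $\chi(p)$ has a continuous distribution. Let $\varepsilon_n$ be independent symmetric signs, and set
\[ W(t)=\sqrt{\frac2\pi}\sum_{n=2}^\infty\varepsilon_n\frac{\sin(t\log n)}{\sqrt n\,\log n}. \]

\begin{theorem}\label{wiener}
For every $L>0$, the process $W$ has a continuous version on $[0,L]$. Its law is equivalent to Wiener measure, with a density in $L^r$ for every $r<\infty$.
\end{theorem}

\begin{proof}
Take $I=(0,L)$ and identify $\phi$ with one half of its even extension, so that $\hat\phi(u)=\int_0^L\phi(t)\cos(ut)\,dt$. We keep $\norm{\cdot}_*$ and $S_N$, but now set
\[ \norm{\phi}^2=\int_0^\infty\hat\phi(u)^2\,du=\frac\pi2\int_0^L\phi(t)^2\,dt,\qquad H=L^2(0,L). \]
We replace the primes by the integers $n\ge2$, with
\[ Y_n(\phi)=\varepsilon_nn^{-1/2}\hat\phi(\log n),\qquad q_n(\phi)=\hat\phi(\log n)^2/n. \]
The kernel of $T_1$ is the limit, as $\sigma\to1$, of
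\[ \tfrac12\re\bigl(\zeta(\sigma+i(t-t'))+\zeta(\sigma+i(t+t'))\bigr)-1. \]
As in \cite{oseip}, we split $\zeta(s)$ into $1/(s-1)$ and an entire function. The pole contributes $\norm{\phi}^2$, and the rest has a bounded kernel. So $T_1-\norm{\cdot}^2$ is a Hilbert--Schmidt form on $H$, as is $\norm{\cdot}_*^2$. We now call a form admissible if it is comparable to $\norm{\cdot}^2$ and differs from it by a Hilbert--Schmidt form. The proof in Section~2 used admissibility only through comparability and Hilbert--Schmidt differences.

In Lemma~\ref{det}, we replace \eqref{pnt} by $\sum_{\log n\le u}1/n=u+\text{const}+O(e^{-u})$. Then $du/u$ becomes $du$ and $2\Sigma(u)$ becomes $\Sigma(u)$, while \eqref{naz} is Nazarov's inequality for $\phi$ itself. A tilt is now a real sequence, under which $\varepsilon_n=\pm1$ with probability $(1\pm b_n)/2$, and $a_1=1$. In Lemma~\ref{block} we have $Y_n''=0$ and $\E Y_n(z)^2=q_n(z)$ under every tilt, and the required bound for $\E e^{Y_n(x)}$ is $\cosh r\le e^{r^2/2}$. That proof used only that a block has at most $N$ elements. The remaining steps are unchanged.

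Thus the law of $\sum Y_n$ is equivalent to $\gamma[\norm{\cdot}^2]$, with a density in every $L^r$, $r<\infty$. This Gaussian law is that of $\sqrt{\pi/2}$ times white noise. Since $T_1$ is bounded on $H$, we have $\E|W(t)-W(t')|^2\le C|t-t'|$. Khintchine's inequality and Kolmogorov's criterion give a continuous version, whose derivative is $\sqrt{2/\pi}\sum Y_n$. Finally, the functionals $F\mapsto F'(\phi)$, $\phi\in\D$, generate the Borel $\sigma$-algebra on the continuous functions vanishing at $0$.
\end{proof}

In particular, almost every path of $W$ has a continuous local time, obeys L\'evy's modulus of continuity, and has no point of increase.

\section{Concluding remarks}

The proof of Theorem~\ref{main} is unaffected if finitely many primes are omitted. By the Cameron--Martin theorem, the conditional law of $X$ on $I$, given any values of $\chi(p)$ for $p\le N$, is therefore still equivalent to $\gamma[\Gamma_0]$. So the joint law of these values and of $X$ is equivalent to the product of the two marginals. Even exact knowledge of $\log|\zeta_\chi|$ on a long segment of the critical line rules out no arc of values of $\chi(2)$.

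On a half-line, the situation is the opposite. If $\hat\phi(\log2)\neq0$, then the averages
\[ \frac1T\int_0^TX(\phi(\cdot-\tau))\,2^{i\tau}\,d\tau \]
converge in mean square, and almost surely along a subsequence, to a nonzero constant times $\chi(2)$. Under a centered Gaussian law, a sequence of linear functionals converges with probability zero or one, and in the latter case its limit lies on a given circle about the origin with probability zero. Hence the law of $X$ on a half-line is singular with respect to every centered Gaussian law.

Nor can the inequality in Theorem~\ref{main}(b) be reversed. For a fixed $\phi$, the variance on the right of \eqref{upper} can be made arbitrarily small, so the tails of $X(\phi)$ are lighter than those of any nondegenerate Gaussian variable.

Our theorems concern the limiting random model; they do not assert that $|\zeta(1/2+it)|^\beta$ converges to a chaos measure under vertical shifts. We have also made no attempt to optimize the exponent $1/4$ or the dependence on $I$. It would be interesting to know how fast the length of $I$ may grow with $N$ if $d(\mu_N,\gamma[T_N])$ is still to tend to zero.

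\begin{thebibliography}{HKO01}

\bibitem[ABH17]{abh}
L.-P. Arguin, D.~Belius and A.~J. Harper, \textsl{Maxima of a randomized Riemann zeta function, and branching random walks}, Ann. Appl. Probab. \textbf{27}, 178--215 (2017).

\bibitem[Bag81]{bagchi}
B.~Bagchi, \textsl{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem[Ber17]{berestycki}
N.~Berestycki, \textsl{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. \textbf{22}, no.~27 (2017).

\bibitem[BG25]{bg}
S.~G. Bobkov and F.~G\"otze, \textsl{Central limit theorem for R\'enyi divergence of infinite order}, Ann. Probab. \textbf{53} (2025).

\bibitem[Bog98]{bogachev}
V.~I. Bogachev, \textsl{Gaussian Measures}, American Mathematical Society, Providence, R.~I., 1998.

\bibitem[GW25]{gw}
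O.~Gorodetsky and M.~D. Wong, \textsl{Multiplicative chaos measure for multiplicative functions: the $L^1$-regime}, arXiv:2503.10555.

\bibitem[Har20]{harper}
A.~J. Harper, \textsl{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8}, e1 (2020).

\bibitem[HKK26]{hkk}
H.~Hu, Y.~H. Kim and X.~Kriechbaum, \textsl{Multiplicative chaos from random multiplicative functions}, arXiv:2608.13687.

\bibitem[HKO01]{hko}
C.~P. Hughes, J.~P. Keating and N.~O'Connell, \textsl{On the characteristic polynomial of a random unitary matrix}, Comm. Math. Phys. \textbf{220}, 429--451 (2001).

\bibitem[JSW19]{jsw}
J.~Junnila, E.~Saksman and C.~Webb, \textsl{Decompositions of log-correlated fields with applications}, Ann. Appl. Probab. \textbf{29}, 3786--3820 (2019).

\bibitem[KK24]{kk}
Y.~H. Kim and X.~Kriechbaum, \textsl{Absolute continuity of non-Gaussian and Gaussian multiplicative chaos measures}, arXiv:2410.19979.

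\bibitem[Naz94]{nazarov}
F.~L. Nazarov, \textsl{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5}, 663--717 (1994).

\bibitem[Ols11]{olsen}
J.-F. Olsen, \textsl{Local properties of Hilbert spaces of Dirichlet series}, J. Funct. Anal. \textbf{261}, 2669--2696 (2011).

\bibitem[OSa12]{osak}
J.-F. Olsen and E.~Saksman, \textsl{On the boundary behaviour of the Hardy spaces of Dirichlet series and a frame bound estimate}, J. Reine Angew. Math. \textbf{663}, 33--66 (2012).

\bibitem[OSe08]{oseip}
J.-F. Olsen and K.~Seip, \textsl{Local interpolation in Hilbert spaces of Dirichlet series}, Proc. Amer. Math. Soc. \textbf{136}, 203--212 (2008).

\bibitem[Pow21]{powell}
E.~Powell, \textsl{Critical Gaussian multiplicative chaos: a review}, Markov Process. Related Fields \textbf{27} (2021).

\bibitem[SS16]{ss}
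E.~Saksman and K.~Seip, \textsl{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016), arXiv:1601.01616.

\bibitem[SW16]{sw16}
E.~Saksman and C.~Webb, \textsl{Multiplicative chaos measures for a random model of the Riemann zeta function}, arXiv:1604.08378.

\bibitem[SW20]{sw20}
E.~Saksman and C.~Webb, \textsl{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. \textbf{48}, 2680--2754 (2020).

\end{thebibliography}

\end{document}
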